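\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\cH}{\mathcal H}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Oba}{\overline{\Omega}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Sharp well-posedness for eikonal equations]{Sharp conditions for well-posedness of discontinuous eikonal equations in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for uniqueness of Monge solutions of the Dirichlet problem for $|\nabla u|=f$, where $f$ is any nonnegative Borel function on an open subset of any metric space. This removes, or replaces by an optimal condition, the structural hypotheses of a theorem of Liu, Shanmugalingam and Zhou. In a complete doubling space of homogeneous dimension $Q$ with a $Q$-Poincar\'e inequality, we show that the problem is well posed in every bounded open set for every $f\in L^Q$, as long as each point is an endpoint of a curve on which $f$ is integrable. No lower bound on $f$, regularity of the boundary or bound on the solutions is needed, and the exponent $Q$ is optimal. In $\R^n$ we determine exactly which bounds on the decreasing rearrangement of $f$ guarantee uniqueness.
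\end{abstract}

\subjclass[2020]{35R15, 49L25, 35F30, 46E36}
\keywords{eikonal equation, metric spaces, Monge solutions, optical length, critical integrability}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
This paper concerns the Dirichlet problem
\begin{equation}\label{problem}
|\nabla u|=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\pO.
\end{equation}
Throughout, $\Omega$ is an open subset of a metric space $(\X,d)$ with $\pO\ne\emptyset$, the function $f:\Oba\to[0,\infty]$ is Borel, and $g$ is real-valued. The optical length between $x,y\in\Oba$ is
\[
L_f(x,y)=\inf\left\{\int_\sigma f\,ds:\ \sigma\text{ is a rectifiable curve in $\Oba$ from $x$ to $y$}\right\}\in[0,\infty].
\]
Optimal control suggests the solution
\begin{equation}\label{lax}
u(x)=\inf_{y\in\pO}\{L_f(x,y)+g(y)\}.
\end{equation}
It agrees with $g$ on $\pO$ exactly when $g$ is \emph{compatible}, meaning that $g(x)\le g(y)+L_f(x,y)$ for all $x,y\in\pO$.

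For discontinuous $f$, Newcomb and Su \cite{NS} characterized \eqref{lax} as the unique Monge solution, that is, by its rate of descent with respect to $L_f$. The approach was extended to general Hamiltonians in \cite{BD}, to Carnot groups in \cite{EGV}, and to metric spaces, for continuous $f$, in \cite{LSZ1}.

The closest earlier result is due to Liu, Shanmugalingam and Zhou \cite[Theorem 1.1]{LSZ}, who allow $f$ to be unbounded. They take $\X$ to be a complete length space, $\Omega$ a bounded domain and $g$ bounded, and use the following hypotheses.
\begin{itemize}
\item[(H1)] $\inf_\Omega f>0$.
\item[(H2)] $L_f(x,y)<\infty$ for all $x,y\in\Oba$.
\item[(H3)] $L_f$ is bounded, and $L_f(x,y)\to0$ uniformly as $d(x,y)+d(y,\pO)\to0$.
\item[(H4)] $L_f(x,y)\to0$ uniformly as $d(x,y)\to0$.
\end{itemize}
Under (H1) and (H2) they prove that $u$ is a Monge solution. If in addition $g$ is compatible and (H3) or (H4) holds, they prove that $u$ is the only one satisfying
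\begin{equation}\label{unif-bdry}
\sup\{|u(x)-g(y)|:x\in\Oba,\ y\in\pO,\ d(x,y)\le\delta\}\to0\quad\text{as }\delta\to0.
\end{equation}
They verify (H2) and (H4) when $\Oba$ is a doubling space of homogeneous dimension $Q$ with a $p$-Poincar\'e inequality, $f\in L^p$ and $p>\max\{1,Q\}$. The critical exponent $p=Q$ and the case of unbounded $L_f$ are left aside in \cite{LSZ}. More recent work treats stability and Perron's method \cite{LW}, and solvability in compact spaces for continuous $f$ satisfying (H1) \cite{STV}. We know of no later weakening of the hypotheses above for discontinuous $f$.

Our aim is to find out what well-posedness actually requires. The lower bound (H1) turns out to be a substitute for a completeness property of $L_f$. That property also follows from integrability of $f$, and the relevant threshold lies at the critical exponent.

\subsection{General results on existence and uniqueness}
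Since $L_f$ may vanish or be infinite off the diagonal, we set
\[
\rho(x)=\inf_{y\in\pO}L_f(x,y),\qquad D=\{\rho<\infty\},\qquad G=\{0<\rho<\infty\}\subset\Omega.
\]
For $v:D\to\R$ and $x\in G$, the optical subslope is
\[
|\nabla_f^-v|(x)=\limsup_{0<L_f(x,y)\to0}\frac{\max\{v(x)-v(y),0\}}{L_f(x,y)}.
\]

\begin{defi}[Monge solutions]\label{def monge}
A Monge solution of \eqref{problem} is a function $v:D\to\R$ that is continuous with respect to $L_f$, equals $g$ on $\pO$, and satisfies $|\nabla_f^-v|=1$ at every point of $G$.
\end{defi}

Under (H1) and (H2) we have $D=\Oba$ and $G=\Omega$, and the equation is the one in \cite{LSZ}. Continuity with respect to $L_f$ enters \cite{LSZ} through the comparison principle on which uniqueness rests. It cannot be omitted; see Example \ref{ex def}.

\begin{thm}[Criterion for well-posedness]\label{thm main}
Let $\X$ be any metric space, $\Omega\subset\X$ an open set with $\pO\neq\emptyset$, and $f:\Oba\to[0,\infty]$ a Borel function.
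\begin{enumerate}
\item[(i)] If $g$ is bounded below or compatible, then $u$ is real-valued and $1$-Lipschitz with respect to $L_f$ on $D$, and $|\nabla_f^-u|=1$ on $G$. If $g$ is compatible, then $u$ is the largest Monge solution of \eqref{problem}.
\item[(ii)] The following statements are equivalent.
\begin{enumerate}
\item[(a)] For every compatible $g$ that is bounded below, $u$ is the only Monge solution that is bounded below.
\item[(b)] For $g=0$, the function $u=\rho$ is the only nonnegative Monge solution.
\item[(c)] Every $L_f$-Cauchy sequence $(x_k)$ in $D$ with $\inf_k\rho(x_k)>0$ converges with respect to $L_f$.
\end{enumerate}
If they fail, then for $g=0$ there is a continuum of Monge solutions $v$ with $0\le v\le\rho$.
\item[(iii)] If $\X$ is complete and (H1) holds, then $G=D\cap\Omega$ and (a)--(c) hold.
\end{enumerate}
\end{thm}

Thus (H2)--(H4), the length structure and the boundedness of $\Omega$ are not needed for uniqueness, and (c) is the exact replacement for (H1). The remaining assertions of \cite[Theorem 1.1]{LSZ} follow from the Lipschitz bound in (i): it gives \eqref{unif-bdry} under (H3) or (H4), and uniform continuity under (H4). In Theorem \ref{thm repr} we also represent all Monge solutions, bounded below or not, and obtain an exact uniqueness criterion for each individual compatible $g$.

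The tools in this part are known. Ekeland's principle is a standard way to exploit a lower bound on the slope \cite{AC,LSZ,LW}, and it characterizes completeness \cite{Su}. Daniilidis, Le and Salas \cite{DLS} show that a function on a complete space is determined by its slope, its critical values and its behavior along certain nonconvergent sequences, which are close in spirit to those excluded by (c). Our representation by Busemann functions follows the ideas of Ishii and Mitake \cite{IM} and of Akian, Gaubert and Walsh \cite{AGW}.

\subsection{Critical integrability and further discussion}
We next ask which integrability conditions on $f$ give uniqueness when (H1) is dropped. Let $\mu$ be a Borel measure on $\X$, positive and finite on balls, such that
\begin{equation}\label{hdim}
\mu(B_s(x))\ge c\,(s/r)^Q\mu(B_r(x))\quad\text{for all $x\in\X$ and $0<s\le r$.}
\end{equation}
Let $f_0$ be equal to $f$ in $\Omega$ and to $0$ in $\X\setminus\Omega$, and let
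\[
f^*(t)=\inf\{\lambda\ge0:\mu(\{f_0>\lambda\})\le t\}
\]
be its decreasing rearrangement. We use the following local and weaker form of (H2).
\begin{itemize}
\item[(R)] Each $x\in\Oba$ is an endpoint of a nonconstant rectifiable curve $\sigma$ in $\X$ with $\int_\sigma f_0\,ds<\infty$.
\end{itemize}
If this fails at some $x\in\Omega$, then $u(x)=\infty$.

\begin{thm}[Well-posedness at the critical exponent]\label{thm critical}
Let $(\X,d,\mu)$ be complete, satisfy \eqref{hdim} with $Q>1$, and support a $Q$-Poincar\'e inequality. Let $\Omega$ be bounded and let $g$ be compatible.
\begin{enumerate}
\item[(i)] Assume (R) and that $t^{1/Q}f^*(t)\to0$ as $t\to0$; the latter holds for every $f\in L^Q(\Omega)$. Then $D=\Oba$, and $u$ is the only Monge solution of \eqref{problem}.
\item[(ii)] Assume that $f\in L^{Q,1}(\Omega)$, that is, $\omega_f(r):=\int_0^rf^*(s^Q)\,ds$ is finite. Then the hypotheses of (i) hold, and
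\[
|u(x)-u(y)|\le C\omega_f(d(x,y))+\omega_g(Cd(x,y))\quad\text{for all }x,y\in\Oba.
\]
Here $\omega_g(r)=\sup\{|g(z)-g(z')|:z,z'\in\pO,\ d(z,z')\le r\}$, and $C$ depends only on $\X$ and $\Omega$.
\end{enumerate}
\end{thm}

In (i), $f$ may vanish, $\pO$ is arbitrary, and no bound is imposed on the solutions. The $L^p$ setting of \cite{LSZ} is included: take $\X=\Oba$ and use $p$ in place of $Q$. In every Ahlfors $Q$-regular geodesic space as above, (i) fails for some $f$ in each $L^p$ with $p<Q$; see Example \ref{ex sharp}. The estimate in (ii) is a form of the known endpoint Sobolev embedding \cite{St,RM}. It is included because it gives (R) and continuity up to an arbitrary boundary.

In Euclidean space we can locate the threshold exactly. For $n\ge2$ and a nonincreasing function $h:(0,\infty)\to[1,\infty)$, let
\[
\Phi_h(r)=\int_0^rh(rs^{n-1})\,ds.
\]

\begin{thm}[Exact threshold in $\R^n$]\label{thm euclid}
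Let $\X=\R^n$, $n\ge 2$, with Lebesgue measure.
\begin{enumerate}
\item[(i)] Suppose that $\liminf_{r\to0}\Phi_h(r)=0$. Let $\Omega$ be bounded, let $f$ satisfy (R) and $f^*\le h$, and let $g$ be compatible. Then $D=\Oba$, and $u$ is the only Monge solution of \eqref{problem}.
\item[(ii)] Suppose that $\liminf_{r\to0}\Phi_h(r)>0$, and let $\Omega$ be the unit ball. Then there is a Borel function $f:\Oba\to(0,\infty)$ with $f^*\le h$ such that $L_f$ is a metric satisfying (H2) and (H3), while \eqref{problem} with $g=0$ has a continuum of bounded Monge solutions. All of them satisfy \eqref{unif-bdry}.
\end{enumerate}
\end{thm}

If $h(t)=\max\{1,At^{-1/n}\}$, then $\Phi_h\ge nA$. So uniqueness fails for some $f$ whose norm in weak $L^n$ is as small as we like, after multiplying $f$ by a constant. On the other hand, (i) covers some $f$ that lie in no $L^p$ with $p>n-1$; see Remark \ref{rmk lacunary}. We prove this exact threshold only in $\R^n$. In general spaces we determine the optimal exponent, but not the optimal class of rearrangements.

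Sections \ref{sec:optical} and \ref{sec:unique} contain the proof of Theorem \ref{thm main}. Theorems \ref{thm critical} and \ref{thm euclid} are proved in Sections \ref{sec:critical} and \ref{sec:euclid}.

\section{Optical length and existence of Monge solutions}\label{sec:optical}

From now on we write $L=L_f$. This function is symmetric and satisfies the triangle inequality. The \emph{component} of $x$ is the set $\{y:L(x,y)<\infty\}$, and $D$ is a union of components. For a rectifiable curve $\sigma$ in $\Oba$ starting at time $0$, let $I_\sigma(t)=\int_{\sigma|_{[0,t]}}f\,ds$. If $\int_\sigma f\,ds<\infty$, then $I_\sigma$ is continuous and
\[
L(\sigma(s),\sigma(t))\le I_\sigma(t)-I_\sigma(s)\quad\text{for }s\le t,
\]
so $\sigma$ is continuous with respect to $L$.

\begin{lem}[Subslope of an envelope]\label{lem envelope}
Let $w=\inf_i\{L(\cdot,y_i)+c_i\}$ for a family of points $y_i\in\Oba$ and numbers $c_i\in\R$. Suppose that $x\in G$, $w(x)\in\R$ and $\delta:=\inf_iL(x,y_i)>0$. Then $|\nabla_f^-w|(x)=1$.
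\end{lem}

\begin{proof}
By the triangle inequality, $w$ is finite and $1$-Lipschitz on the component of $x$. Hence the subslope is at most $1$. Given $0<r<\delta$, choose $i$ and a curve $\sigma$ from $x$ to $y_i$ with $\int_\sigma f\,ds+c_i\le w(x)+r^2$. By continuity there is a point $z$ on $\sigma$ with $L(x,z)=r$. The part of $\sigma$ before $z$ contributes at least $r$ to the integral, so $w(z)\le w(x)+r^2-r$. Let $r\to0$.
\end{proof}

\begin{lem}[Lipschitz bound]\label{lem lip}
Let $g$ be compatible and let $v$ be a Monge solution. Then $v$ is $1$-Lipschitz with respect to $L$, and
\begin{equation}\label{gap}
0\le u-v\le2\rho\quad\text{in }D.
\end{equation}
\end{lem}

\begin{proof}
Each point of $\{\rho=0\}$ is an $L$-limit of boundary points. By compatibility and continuity, $v$ is $1$-Lipschitz on this set.

Let $\sigma:[0,\ell]\to D$ be rectifiable with $\int_\sigma f\,ds<\infty$. We claim that
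\begin{equation}\label{along}
v(\sigma(a))-v(\sigma(b))\le I_\sigma(b)-I_\sigma(a)\quad\text{whenever }\sigma((a,b))\subset G.
\end{equation}
Fix $\lambda>1$ and put $\psi=v\circ\sigma+\lambda I_\sigma$. For $t\in(a,b)$ and all $s>t$ close to $t$, the equation gives
$v(\sigma(t))-v(\sigma(s))\le\lambda L(\sigma(t),\sigma(s))$; when the right side is zero, this follows from the continuity of $v$. Thus $\psi(s)\ge\psi(t)$. A continuous function with this property is nondecreasing on $[a,b]$. Letting $\lambda\to1$ gives \eqref{along}.

If $\sigma$ misses $\{\rho=0\}$, then \eqref{along} applies on $[0,\ell]$. Otherwise, let $a\le b$ be the first and last zeros of the continuous function $\rho\circ\sigma$. Use \eqref{along} on $[0,a]$ and $[b,\ell]$, and the first paragraph for $\sigma(a)$ and $\sigma(b)$. In both cases $v(\sigma(0))-v(\sigma(\ell))\le\int_\sigma f\,ds$, which proves the Lipschitz bound.

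It follows that $g(y)-L(x,y)\le v(x)\le g(y)+L(x,y)$ for all $y\in\pO$. Together with \eqref{lax}, this gives \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(i)]
Let $x\in D$ and choose $y\in\pO$ with $L(x,y)<\infty$. Then $u(x)<\infty$. Also $u(x)\ge\inf g$, and $u(x)\ge g(y)-L(x,y)$ if $g$ is compatible. Hence $u$ is real-valued on $D$. It is $1$-Lipschitz by the triangle inequality, and Lemma \ref{lem envelope} gives the equation on $G$. If $g$ is compatible, then $u=g$ on $\pO$, and $u$ is the largest solution by \eqref{gap}.
\end{proof}

\begin{example}\label{ex def}
Let $\Omega=(-1,1)$ and $g=0$. For $f=1$, the function $1-|x|+\chi_{(-1/2,1/2)}(x)$ has subslope $1$ at every point and satisfies \eqref{unif-bdry}. So continuity is needed in Definition \ref{def monge}. For $f(x)=|x|$, both functions $\pm(1-x^2)/2$ are viscosity solutions, but only the positive one has optical subslope $1$ at the origin. At zeros of $f$, the Monge condition thus selects the maximal solution. This is the solution singled out, for continuous data, by Camilli and Siconolfi \cite{CS}.
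\end{example}

\section{Uniqueness and representation of Monge solutions}\label{sec:unique}

\subsection{Escaping rays}
We show that a second solution can only come from a path that leaves the space without approaching the boundary.

\begin{defi}[Escaping rays]\label{def ray}
An escaping ray is a locally rectifiable path $\gamma:[0,\infty)\to D$ such that
\begin{enumerate}
\item[(E1)] $I_\gamma(t)<\infty$ for all $t$, and $\sup_t\{I_\gamma(t)-L(\gamma(0),\gamma(t))\}<\infty$;
\item[(E2)] $\inf_t\rho(\gamma(t))>0$;
\item[(E3)] $\liminf_{t\to\infty}L(x,\gamma(t))>0$ for every $x\in\Oba$.
\end{enumerate}
Its Busemann function is $b_\gamma(x)=\lim_{t\to\infty}\{L(x,\gamma(t))-I_\gamma(t)\}$.
\end{defi}

The expression in the last limit is nonincreasing in $t$. By (E1), $b_\gamma$ is finite on the component of $\gamma(0)$, and it is $+\infty$ elsewhere. Moreover $b_\gamma(\gamma(t))\le-I_\gamma(t)$.

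We use Ekeland's principle \cite{Ek} in the following form. Let $v$ be continuous and bounded below on a complete metric space $(K,L)$, and let $x\in K$ and $\lambda>0$. Then there is $\xi\in K$ with
\begin{equation}\label{ekeland}
v(\xi)+\lambda L(x,\xi)\le v(x),\qquad v(\xi)\le v(\eta)+\lambda L(\xi,\eta)\quad\text{for all }\eta\in K.
\end{equation}

\begin{prop}[Descent along a ray]\label{prop descent}
Let $g$ be compatible and let $v$ be a Monge solution. Suppose that $x_0\in D$ and $0<\vep<u(x_0)-v(x_0)$. Then there is an escaping ray $\gamma$ with $\gamma(0)=x_0$ and
\begin{equation}\label{descent}
v(\gamma(t))+I_\gamma(t)\le v(x_0)+\vep\quad\text{for all }t\ge0.
\end{equation}
\end{prop}

\begin{proof}
Identify points at distance zero in the component of $x_0$, and let $(Z,L)$ be the completion of the resulting metric space. The $1$-Lipschitz functions $u,v,\rho$ extend to $Z$, and \eqref{gap} holds there. Put
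\[
e(x,y)=L(x,y)-v(x)+v(y).
\]
Then $0\le e\le2L$, and $e$ satisfies the triangle inequality. Since $u$ is $1$-Lipschitz,
\begin{equation}\label{gap2}
(u-v)(y)\ge(u-v)(x)-e(x,y).
\end{equation}

We first find a sequence $x_0,x_1,\dots$ in $D$ that has no $L$-limit in $D$ and satisfies $\sum_ke(x_k,x_{k+1})\le\vep/2$. Fix $\vep_k\in(0,1)$ with $\sum_k\vep_k\le\vep/4$. Suppose that $x_0,\dots,x_k$ have been chosen with $e(x_j,x_{j+1})\le\vep_j$ for $j<k$. Apply \eqref{ekeland} on the closed unit ball of $Z$ centered at $x_k$, with $x=x_k$ and $\lambda=1-\vep_k$. The resulting point $\xi$ satisfies $e(x_k,\xi)\le\vep_k$. By \eqref{gap} and \eqref{gap2}, $\rho(\xi)>0$.

If $\xi$ is represented by a point of $D$, call that point $x_{k+1}$. It lies in $G$. We must have $L(x_k,x_{k+1})=1$, since otherwise \eqref{ekeland} would give $|\nabla_f^-v|(x_{k+1})\le1-\vep_k$. If this case occurs at every step, then $v(x_k)\le v(x_0)-k+\vep/4$, and the sequence has no limit.

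If at some step $\xi$ is not represented by a point of $D$, choose all the remaining points $x_j$, $j>k$, so that $\sum_{j>k}L(x_j,\xi)\le\vep/16$. This sequence has no limit in $D$, and
\[
\sum_{j\ge k}e(x_j,x_{j+1})\le e(x_k,\xi)+4\sum_{j>k}L(x_j,\xi)\le\vep_k+\vep/4.
\]
In both cases we have the required sequence.

Join $x_k$ to $x_{k+1}$ by a curve, parametrized on $[k,k+1]$, on which the integral of $f$ is at most $L(x_k,x_{k+1})+2^{-k-2}\vep$. The concatenation $\gamma$ satisfies \eqref{descent} at integer times. The left side of \eqref{descent} is nondecreasing by Lemma \ref{lem lip}, so \eqref{descent} holds for all $t$. Consequently
\begin{gather*}
I_\gamma(t)\le v(x_0)-v(\gamma(t))+\vep\le L(x_0,\gamma(t))+\vep,\\
2\rho(\gamma(t))\ge(u-v)(\gamma(t))\ge u(x_0)-v(x_0)-\vep>0,
\end{gather*}
which are (E1) and (E2). If (E3) failed at $x$, then $I_\gamma$ would be bounded by (E1). Then $\gamma(t)$ would be $L$-Cauchy as $t\to\infty$, and $x_k$ would converge to $x$. This is a contradiction.
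\end{proof}

\subsection{Representation of solutions}

\begin{thm}[Representation formula]\label{thm repr}
Let $g$ be compatible.
\begin{enumerate}
\item[(i)] If $\gamma$ is an escaping ray, $c\in\R$ and $b_\gamma+c\ge g$ on $\pO$, then $\min\{u,b_\gamma+c\}$ is a Monge solution.
\item[(ii)] Every Monge solution other than $u$ is the infimum of a nonempty family of solutions of this form.
\end{enumerate}
Hence $u$ is the only Monge solution if and only if
\[
\sup_D\,(u-b_\gamma)=\sup_{\pO}\,(g-b_\gamma)\quad\text{for every escaping ray }\gamma.
\]
In particular, $u$ is the only Monge solution if there are no escaping rays.
\end{thm}

\begin{proof}
The function $w=\min\{u,b_\gamma+c\}$ is real-valued and $1$-Lipschitz on $D$, and it equals $g$ on $\pO$. For any $T$, it is the infimum of the functions $L(\cdot,y)+g(y)$, $y\in\pO$, and $L(\cdot,\gamma(t))-I_\gamma(t)+c$, $t\ge T$. Given $x\in G$, by (E3) we can choose $T$ so that Lemma \ref{lem envelope} applies at $x$. This proves (i).

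Let $v$ be a solution with $v(x_0)<u(x_0)$. For small $\vep>0$, take $\gamma$ from Proposition \ref{prop descent} and put $c=v(x_0)+\vep$. For all $x\in D$ and $t\ge0$,
\[
v(x)\le L(x,\gamma(t))+v(\gamma(t))\le L(x,\gamma(t))-I_\gamma(t)+c.
\]
Thus $v\le b_\gamma+c$, and in particular $g\le b_\gamma+c$ on $\pO$. The solution $\min\{u,b_\gamma+c\}$ lies between $v$ and $u$, and its value at $x_0$ is at most $v(x_0)+\vep$. Varying $x_0$ and $\vep$ gives (ii).

By (i) and (ii), uniqueness holds exactly when $b_\gamma+c\ge g$ on $\pO$ implies $b_\gamma+c\ge u$ on $D$, for all $\gamma$ and $c$. This is the stated criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(ii) and (iii)]
Assume (c), and let $v\ne u$ be a solution that is bounded below. By \eqref{descent}, the ray $\gamma$ of Proposition \ref{prop descent} has bounded $I_\gamma$. Then the sequence $(\gamma(k))$ violates (c). Hence (c) implies (a). Clearly (a) implies (b).

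Suppose that (c) fails for a sequence $(x_k)$, and let $\delta=\inf_k\rho(x_k)$. After passing to a subsequence, we can join consecutive points by curves to obtain a path $\gamma$ with $I_\gamma(\infty)<\delta/2$. This is an escaping ray. The function
\[
\ell(x)=b_\gamma(x)+I_\gamma(\infty)=\lim_{k\to\infty}L(x,x_k)
\]
is nonnegative. By Theorem \ref{thm repr}(i), $v_c=\min\{\rho,\ell+c\}$ is a Monge solution with zero boundary data for each $c\in[0,\delta)$. These solutions are distinct because $v_c(x_k)\to c$. So (b) fails, and (ii) is proved.

Finally, let $\X$ be complete and $\alpha=\inf_\Omega f>0$. Then $\rho(x)\ge\alpha\,d(x,\pO)>0$ in $\Omega$, so $G=D\cap\Omega$. If (c) failed, the ray $\gamma$ just constructed would lie in $\Omega$ and have length at most $I_\gamma(\infty)/\alpha$. It would then extend to a rectifiable curve ending at some $x\in\Oba$. This gives $L(x,\gamma(t))\le I_\gamma(\infty)-I_\gamma(t)\to0$, contrary to (E3).
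\end{proof}

\section{Critical integrability in metric measure spaces}\label{sec:critical}

\subsection{A condition that excludes escaping rays}
The next condition says that curves approaching the same point can be connected cheaply.
\begin{itemize}
\item[(P)] For every $x\in\Oba$ and $\vep>0$ there are arbitrarily small $r>0$ with the following property. Any two curves that join $B_{r/2}(x)$ to $\X\setminus B_r(x)$ are connected to each other by a rectifiable curve $\tau$ in $\X$ with $\int_\tau f_0\,ds<\vep$.
\end{itemize}
The connecting curve is allowed to leave $\Omega$. This is why no regularity of $\pO$ will be needed.

\begin{prop}[Absence of escaping rays]\label{prop norays}
If $\Oba$ is compact and (R) and (P) hold, then there are no escaping rays.
\end{prop}

\begin{proof}
Suppose that $\gamma$ is an escaping ray. By compactness, there are $x\in\Oba$ and $t_j\to\infty$ with $d(\gamma(t_j),x)\to0$. By (E2) and (E3), there are $\vep>0$ and $T$ such that
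\begin{equation}\label{far}
\rho(\gamma(t))>2\vep\quad\text{and}\quad L(x,\gamma(t))>2\vep\qquad\text{for all }t\ge T.
\end{equation}
In particular, $\gamma(T)\ne x$. Let $\sigma$ be the curve at $x$ given by (R), shortened so that $\int_\sigma f_0\,ds<\vep$.

For all small $r$, both $\sigma$ and a piece of $\gamma|_{[T,\infty)}$ join $B_{r/2}(x)$ to $\X\setminus B_r(x)$. Connect them by (P), and then follow $\sigma$ back to $x$. We obtain a rectifiable curve from some $\gamma(t)\in\Omega$, $t\ge T$, to $x$, on which the integral of $f_0$ is less than $2\vep$. If this curve stays in $\Omega$, then $L(x,\gamma(t))<2\vep$. Otherwise we stop it at its first boundary point and get $\rho(\gamma(t))<2\vep$. Both conclusions contradict \eqref{far}.
\end{proof}

\subsection{Curves in spaces with a Poincar\'e inequality}
Recall that $\X$ supports a $p$-Poincar\'e inequality if there are $C,\lambda\ge1$ such that
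\[
\fint_{B_r(x)}|w-w_{B_r(x)}|\,d\mu\le Cr\left(\fint_{B_{\lambda r}(x)}\phi^p\,d\mu\right)^{1/p}
\]
for all balls, all locally integrable $w$ and all upper gradients $\phi$ of $w$. In this subsection $\X$ is complete, satisfies \eqref{hdim} and supports a $p$-Poincar\'e inequality with $1\le p<\infty$. Such a space is proper and quasiconvex \cite[Lemma 4.1.14 and Theorem 8.3.2]{HKST}. For a Borel function $\phi:\X\to[0,\infty]$ in $L^p_{\rm loc}(\X)$, put
\[
W_\phi(x,r)=\int_0^r\left(\fint_{B_s(x)}\phi^p\,d\mu\right)^{1/p}ds.
\]
The next two lemmas are variants of estimates of Keith \cite{Ke} and of Heinonen and Koskela \cite[Section 5]{HK}. We include proofs because we need them at every point and for every Borel function.

\begin{lem}[Joining two points]\label{lem points}
Let $\kappa=4\lambda$. If $d(x,y)\le r$, then
\[
\inf_\sigma\int_\sigma\phi\,ds\le C\big(W_\phi(x,\kappa r)+W_\phi(y,\kappa r)\big),
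\]
where $\sigma$ ranges over the rectifiable curves in $\X$ from $x$ to $y$, and $C$ depends only on $\X$ and $p$.
\end{lem}

\begin{proof}
We may assume that the right side is finite. First let $\phi$ be bounded and continuous, and let $w(z)$ be the infimum of $\int_\sigma\phi\,ds$ over curves from $x$ to $z$. By quasiconvexity $w$ is Lipschitz, and $\phi$ is an upper gradient of $w$. Compare the averages of $w$ over consecutive balls in the two chains
\[
B_{2r}(x)\supset B_r(x)\supset B_{r/2}(x)\supset\cdots,\qquad B_{2r}(x)\supset B_r(y)\supset B_{r/2}(y)\supset\cdots.
\]
The Poincar\'e inequality and the doubling property give the required bound for $w(y)-w(x)$.

Next let $\phi$ be lower semicontinuous with $\inf\phi=\eta>0$. Choose bounded continuous $\phi_j\ge\eta$ increasing to $\phi$, and let $M$ be the right side of the inequality for $\phi$. There are curves $\sigma_j$ from $x$ to $y$ with $\int_{\sigma_j}\phi_j\,ds\le M+1/j$. Their lengths are bounded, so after reparametrization a subsequence converges uniformly to a rectifiable curve $\sigma$. For each $i$ we have $\int_\sigma\phi_i\,ds\le\liminf_j\int_{\sigma_j}\phi_i\,ds\le M$. By monotone convergence, $\int_\sigma\phi\,ds\le M$.

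In general, write $\phi^p=\sum_{i\ge1}c_i\chi_{A_i}$ on $\X\setminus\{x,y\}$, where $c_i>0$ and each $A_i$ is a bounded Borel set at distance greater than some $\delta_i>0$ from $\{x,y\}$. Given $\eta>0$, choose open sets $U_i\supset A_i$ at distance at least $\delta_i$ from $\{x,y\}$ with
\[
c_i\,\mu(U_i\setminus A_i)\le2^{-i}\eta\min\{\mu(B_{\delta_i}(x)),\mu(B_{\delta_i}(y))\}.
\]
Then $\psi=(\eta+\sum_ic_i\chi_{U_i})^{1/p}$ is lower semicontinuous, and $\psi\ge\phi$ off $\{x,y\}$. On every ball centered at $x$ or $y$, the average of $\psi^p$ exceeds that of $\phi^p$ by at most $2\eta$. Values at two points do not affect line integrals. So we may apply the previous case to $\psi$ and let $\eta\to0$.
\end{proof}

\begin{lem}[Joining two connected sets]\label{lem continua}
Assume also that $p>Q-1$, and let $K=2\kappa+1$. Let $E,F\subset B_r(x)$ be connected sets of diameter at least $\theta r$, where $\theta>0$. Then
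\[
\inf_\sigma\int_\sigma\phi\,ds\le C(\theta)\,r\left(\fint_{B_{Kr}(x)}\phi^p\,d\mu\right)^{1/p},
\]
where $\sigma$ ranges over the rectifiable curves in $\X$ from $E$ to $F$.
\end{lem}

\begin{proof}
Let $\nu$ be the restriction of $\phi^p\mu$ to $B_{Kr}(x)$, and put $M=\nu(\X)$. We claim that some $z\in E$ satisfies
\[
\nu(B_s(z))\le\frac{20Ms}{\theta r}\quad\text{for all }s>0.
\]
If not, then $M>0$, and each $z\in E$ has a radius $s_z<\theta r/20$ for which this fails. By the $5r$-covering lemma, there are disjoint balls $B_{s_i}(z_i)$ among these whose fivefold dilates cover $E$. Disjointness gives $\sum_is_i\le\theta r/20$. Since $E$ is connected, $\diam E\le10\sum_is_i\le\theta r/2$, a contradiction.

For this $z$ and $s\le2\kappa r$, the claim and \eqref{hdim} give
\[
\fint_{B_s(z)}\phi^p\,d\mu\le C(\theta)\,(s/r)^{1-Q}\fint_{B_{Kr}(x)}\phi^p\,d\mu.
\]
As $(Q-1)/p<1$, we can take $p$-th roots and integrate in $s$. This bounds $W_\phi(z,2\kappa r)$ by the right side of the desired inequality. Choose a point of $F$ in the same way and apply Lemma \ref{lem points}.
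\end{proof}

\begin{rmk}
Suppose that (H1) holds, $f\in L^p(\Omega)$ and $\mu(\X\setminus\Omega)>0$. By Lebesgue differentiation, $W_{f_0}(\cdot,r)$ is finite almost everywhere. Lemma \ref{lem points} then shows that $\rho<\infty$ almost everywhere in $\Omega$. Hence, for every $1\le p<\infty$ and every compatible $g$ that is bounded below, the unique solution in Theorem \ref{thm main}(ii)(a) is defined almost everywhere in $\Omega$.
\end{rmk}

\subsection{Well-posedness and continuity of solutions}

\begin{proof}[Proof of Theorem \ref{thm critical}]
By the theorem of Keith and Zhong \cite{KZ}, a complete doubling space with a $Q$-Poincar\'e inequality, $Q>1$, supports a $p$-Poincar\'e inequality for all $p<Q$ close to $Q$. Fix such a $p$ with $p>\max\{1,Q-1\}$. By \eqref{hdim}, for each $R$ there is $c_0\in(0,1]$ such that $\mu(B_s(x))\ge c_0s^Q$ for $x\in\Oba$ and $s\le R$. Since $f^*$ is nonincreasing, it follows that
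\begin{equation}\label{average}
\fint_{B_s(x)}f_0^p\,d\mu\le\frac1t\int_0^t(f^*)^p,\qquad t=c_0s^Q.
\end{equation}

(i) If $f\in L^Q(\Omega)$, then $tf^*(t)^Q\le\int_0^t(f^*)^Q\to0$, as asserted. Now assume only that $f^*(t)=o(t^{-1/Q})$. Since $p<Q$, we have $f_0\in L^p(\X)$, and the right side of \eqref{average} is $o(s^{-p})$ as $s\to0$. A curve from $B_{r/2}(x)$ to $\X\setminus B_r(x)$ contains a subcurve in $B_r(x)$ of diameter at least $r/4$. So Lemma \ref{lem continua} gives (P). Uniqueness follows from Proposition \ref{prop norays} and Theorem \ref{thm repr}.

To see that $D=\Oba$, take $x\in\Omega$ and $y\in\pO$. Apply Lemma \ref{lem continua}, in a large ball, to the curves at $x$ and $y$ given by (R). We get a curve from $x$ to $y$ on which $f_0$ is integrable. Stopping it at its first boundary point shows that $\rho(x)<\infty$.

(ii) Since $sf^*(s^Q)\le\omega_f(s)\to0$, the condition on $f^*$ in (i) holds. Splitting $(0,t)$ dyadically, we have
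\[
\left(\frac1t\int_0^t(f^*)^p\right)^{1/p}\le\sum_{j\ge1}2^{-j/p}f^*(2^{-j}t).
\]
With \eqref{average}, this gives, for $x\in\Oba$ and $r\le\diam\Omega$,
\[
W_{f_0}(x,\kappa r)\le\sum_{j\ge1}2^{-j/p}(2^{-j}c_0)^{-1/Q}\,\omega_f(\kappa r)\le C\omega_f(r).
\]
Let $x,y\in\Oba$ with $r=d(x,y)>0$, and let $\eta>\omega_f(r)/r$. Lemma \ref{lem points} for $\phi=f_0+\eta$ gives a curve $\sigma$ from $x$ to $y$ of length at most $Cr$ with $\int_\sigma f_0\,ds\le C\eta r$. In particular, (R) holds.

If $\sigma$ lies in $\Omega$, then $|u(x)-u(y)|\le C\eta r$. Otherwise, its first and last points $z,z'$ outside $\Omega$ belong to $\pO$, and $d(z,z')\le Cr$. Therefore
\[
|u(x)-u(y)|\le L(x,z)+|g(z)-g(z')|+L(z',y)\le C\eta r+\omega_g(Cr).
\]
Let $\eta$ decrease to $\omega_f(r)/r$.
\end{proof}

The modulus $\omega_f$ cannot be improved. If $\Omega$ is the unit ball of $\R^n$, $f$ is radially nonincreasing and $g=0$, then $u(0)-u(x)$ is the integral of $f$ over the segment from $0$ to $x$, which is comparable to $\omega_f(|x|)$. The next example shows that the exponent $Q$ in (i) is also optimal.

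\begin{example}\label{ex sharp}
Let $\X$ and $\Omega$ be as in Theorem \ref{thm critical}. Assume also that $\X$ is geodesic and $\mu(B_r(x))\le Cr^Q$ for all balls. Let $p<Q$ be so close to $Q$ that a $p$-Poincar\'e inequality holds, and fix $1<q<Q/p$. Take a unit speed geodesic $\zeta:[-a,a]\to\Omega$ with $a<\min\{1,d(\zeta(0),\pO)\}$. Write $|x|=d(x,\zeta(0))$ and $S=\zeta([-a,0])$, and set
\[
f=1\ \text{ on }S,\qquad f=1/|x|\ \text{ on }\zeta((0,a]),\qquad f=\max\{1,|x|^{-q}\}\ \text{ elsewhere}.
\]
Then $f\ge1$, $f\in L^p(\Omega)$, and (R) holds. Lemma \ref{lem points} shows that $\rho<\infty$ away from $\zeta(0)$, and following $S$ gives $D=\Oba$. We claim that
\begin{equation}\label{logbound}
L(y,\zeta(s))\ge\log(a/s)-C\quad\text{for }|y|\ge a,\ 0<s\le a.
\end{equation}

Consider a curve from $y$ to $\zeta(s)$ on which $f$ is integrable. Off $S$ we have $f\ge1/|x|$, so \eqref{logbound} is clear if the curve misses $S$. For the same reason, if it meets $S$, its last point on $S$ is not $\zeta(0)$. Let $\zeta(s')$, $s'>0$, be the next point at which it meets the geodesic. Just before that point it travels a length at least $s'$ inside $B_{s'}(\zeta(s'))$ and off the geodesic. This contributes at least $s'(2s')^{-q}\ge\log(a/s')-C$ to the integral. The rest of the curve contributes at least $|\log(s'/s)|$, and \eqref{logbound} follows.

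The path $\gamma(t)=\zeta(ae^{-t})$ has $I_\gamma(t)=t$. By \eqref{logbound}, it is an escaping ray and $b_\gamma\ge-C$ on $\pO$. Thus $\min\{\rho,b_\gamma+C\}$ is a Monge solution with zero boundary data. It tends to $-\infty$ along $\gamma$, so it differs from $\rho$. This also shows that the lower bound on solutions in Theorem \ref{thm main}(ii)(a) is needed even under (H1).
\end{example}

\section{The exact threshold in Euclidean space}\label{sec:euclid}

Throughout this section, $\beta=1/(n-1)$.

\subsection{Uniqueness below the threshold}

\begin{lem}[Joining points on a sphere]\label{lem sphere}
Let $S\subset\R^n$ be a sphere and $\phi:S\to[0,\infty]$ a Borel function. Any $y,y'\in S$ are joined by a rectifiable curve $\tau$ in $S$ with
\[
\int_\tau\phi\,ds\le C_n\int_0^\infty\cH^{n-1}(\{\phi>\lambda\})^\beta\,d\lambda.
\]
\end{lem}

\begin{proof}
By scaling, we may assume that $S$ is the unit sphere. Let $[y,z]$ be the shortest arc from $y$ to $z$, which is unique for almost every $z$. Let $\theta$ denote the angle from $y$. For a Borel set $A\subset S$, polar coordinates and Fubini's theorem give
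\[
\fint_S\cH^1(A\cap[y,z])\,d\cH^{n-1}(z)=\int_Ak(\theta)\,d\cH^{n-1},\qquad
k(\theta)=\frac{c_n\int_\theta^\pi\sin^{n-2}t\,dt}{\sin^{n-2}\theta}\le C\theta^{2-n}.
\]
Among sets of a given area, the integral of $\theta^{2-n}$ is largest on a cap centered at $y$. So the average is at most $C\cH^{n-1}(A)^\beta$. Take $A=\{\phi>\lambda\}$ and integrate in $\lambda$. Do the same for $y'$. Then for some $z$ the curve $[y,z]\cup[z,y']$ satisfies the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm euclid}(i)]
Fix $x\in\Oba$, and put
\[
m(\lambda)=|\{f_0>\lambda\}|,\qquad N(s)=\int_0^\infty\cH^{n-1}\big(\{f_0>\lambda\}\cap\partial B_s(x)\big)^\beta\,d\lambda.
\]
Since $\beta\le1$, Jensen's inequality gives
\[
\frac2r\int_{r/2}^rN(s)\,ds\le C\int_0^\infty\min\big\{r,(m(\lambda)/r)^\beta\big\}\,d\lambda=C\int_0^rf^*(rs^{n-1})\,ds\le C\Phi_h(r).
\]
The equality holds because $f^*(rs^{n-1})>\lambda$ exactly when $rs^{n-1}<m(\lambda)$. Hence $N(s)\le C\Phi_h(r)$ for some $s\in(r/2,r)$. Every curve from $B_{r/2}(x)$ to $\R^n\setminus B_r(x)$ meets $\partial B_s(x)$. So Lemma \ref{lem sphere} and the assumption on $\Phi_h$ give (P). Uniqueness follows from Proposition \ref{prop norays} and Theorem \ref{thm repr}.

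It remains to show that $D=\Oba$. The quantity $\Phi_h(r)=\beta r^{-\beta}\int_0^{r^n}h(t)t^{\beta-1}\,dt$ is finite for some $r$, so $f_0\in L^1(\R^n)$. Given $x\in\Omega$, there is therefore a half-line from $x$ on which $f_0$ is integrable outside every neighborhood of $x$. Use (P) to connect the curve given by (R) to the part of this half-line outside $B_{r/4}(x)$, and follow the half-line out of $\Omega$. This shows that $\rho(x)<\infty$.
\end{proof}

\begin{rmk}\label{rmk lacunary}
Starting from $\lambda_1=\eta_1=1$, define inductively
\[
r_j=\frac{2^{-j}}{\lambda_1+\dots+\lambda_j},\qquad \eta_{j+1}=2^{-j}r_j^\beta,\qquad\lambda_{j+1}=\eta_{j+1}^{-j}.
\]
Let $t_j=(\eta_j/\lambda_j)^{n-1}$ and $h=1+\sum_j\lambda_j\chi_{(0,t_j)}$. Then
\[
\Phi_h(r_j)\le r_j+r_j\sum_{i\le j}\lambda_i+r_j^{-\beta}\sum_{i>j}\eta_i\to0.
\]
However, $\lambda_j^pt_j\to\infty$ for every $p>n-1$. So $h$ satisfies the hypothesis of Theorem \ref{thm euclid}(i) and lies in no $L^p(0,1)$ with $p>n-1$.
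\end{rmk}

\subsection{Nonuniqueness above the threshold}
We build a zigzag path of infinite Euclidean length and finite optical length that tends to the origin. We surround it by tubes that are expensive to leave, so that its optical end is not a point of the space. The main difficulty is that the tubes at all scales must share the single bound $f^*\le h$. We meet this bound by truncating each tube at a suitable height.

\begin{proof}[Proof of Theorem \ref{thm euclid}(ii)]
Write $x=(x_1,\bar x)\in\R\times\R^{n-1}$.

\smallskip
\emph{Step 1. The tubes.} Put
\[
H(\tau)=h(\tau^{n-1}),\qquad T(\tau)=\min\Big\{1,\int_0^\tau H\Big\},\qquad r_k=2^{-k},\quad\tau_k=r_k^{n\beta},\quad T_k=T(\tau_k).
\]
Since $\int_0^{\tau_k}H=r_k^\beta\Phi_h(r_k)$, there are $c\in(0,1)$ and $k_0\ge4$ such that
\begin{equation}\label{Tk}
T_k\ge cr_k^\beta\quad\text{for }k\ge k_0.
\end{equation}
From now on $k\ge k_0$. By continuity in the truncation level, we can choose $\Lambda_k\in(0,\infty)$ with
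\begin{equation}\label{Lambda}
\int_0^{\tau_k}\min\{H,\Lambda_k\}=T_k/2.
\end{equation}
Let $\vep\in(0,c)$, to be fixed in Step 2, and put $s_k=\vep\tau_k/T_k$. By \eqref{Tk}, $s_k\le\vep r_k/c\le r_k$. Define a nonincreasing function $F_k$ on $[0,\infty)$ by $F_k(0)=\Lambda_k$ and
\[
F_k(s)=\min\{H(T_ks/\vep),\Lambda_k\}\ \text{ for }0<s<s_k,\qquad F_k(s)=0\ \text{ for }s\ge s_k.
\]
By \eqref{Lambda}, $\int_0^\infty F_k=\vep/2$. Choose $a_k\in(0,s_k)$ with $\int_0^{a_k}F_k=\vep/4$. The remaining integral is also $\vep/4$, so
\begin{equation}\label{Fk}
F_k\ge\frac{\vep}{4s_k}\ge\frac{c}{4r_k}\quad\text{on }[0,a_k].
\end{equation}
Let $J_k=(r_k/4,2r_k)$, and set
\[
U_k=J_k\times\{|\bar x|<a_k\},\qquad U=\bigcup_kU_k,\qquad f_1(x)=\max\Big\{1,\ \sup_k\chi_{J_k}(x_1)F_k(|\bar x|)\Big\}.
\]
Each $x_1$ lies in at most three of the intervals $J_k$. The function $f_1$ is locally bounded away from the origin, and it equals $1$ outside $B_{1/2}(0)$. By \eqref{Fk}, $f_1\ge c/(16x_1)$ on $U$.

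\smallskip
\emph{Step 2. The bound $f_1^*\le h$.} Fix $t>0$, and put $\tau=t^\beta$ and $\lambda=h(t)=H(\tau)\ge1$. We must show that $|\{f_1>\lambda\}|\le t$. If $F_k(s)>\lambda$, then $\Lambda_k>\lambda$ and $s<\vep\min\{\tau,\tau_k\}/T_k$. Therefore
\begin{equation}\label{levelset}
|\{f_1>\lambda\}|\le C_n\vep^{n-1}\sum_{k:\,\Lambda_k>\lambda}\frac{r_k}{T_k^{n-1}}\min\{t,r_k^n\}.
\end{equation}
By \eqref{Tk}, $r_k/T_k^{n-1}\le c^{1-n}$. Hence the terms with $r_k^n\le t$ add up to at most $2c^{1-n}t$.

Let $\mathcal K$ be the set of the remaining indices. For $k\in\mathcal K$ we have $\tau<\tau_k$, and $H\le\lambda<\Lambda_k$ on $[\tau,\tau_k]$. So \eqref{Lambda} gives $\int_\tau^{\tau_k}H\le T_k/2$, and hence $\int_0^\tau H\ge T_k/2$. It follows that
\[
T(\tau)\le T_k\le2T(\tau)\quad\text{for all }k\in\mathcal K.
\]
If $\mathcal K$ is nonempty and $j=\min\mathcal K$, then
\[
\sum_{k\in\mathcal K}\frac{r_k}{T_k^{n-1}}\le\frac{2r_j}{T(\tau)^{n-1}}\le\frac{2^nr_j}{T_j^{n-1}}\le2^nc^{1-n}.
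\]
Thus the right side of \eqref{levelset} is at most $C_n(2+2^n)(\vep/c)^{n-1}t$. We fix $\vep$, depending only on $n$ and $c$, so that this is at most $t$.

\smallskip
\emph{Step 3. The zigzag.} Put $\delta_k=\vep/(8\Lambda_k)$. Since $F_k\le\Lambda_k$, we have $\delta_k<a_k$ and
\begin{equation}\label{wall}
\int_{\delta_k}^{a_k}F_k\ge\vep/8.
\end{equation}
On each interval $[r_k/2,r_k]$, let $\varphi$ be a sawtooth function that vanishes at both endpoints, has slopes $\pm1/r_k$, and satisfies $|\varphi|\le\delta_k$. Let
\[
\Gamma=\{(s,\varphi(s),0,\dots,0):0<s\le r_{k_0}\}\subset U.
\]
The set $\Gamma\cup\{0\}$ is compact. Define $f(x)=x_1$ on $\Gamma$ and $f=f_1$ on $\Oba\setminus\Gamma$. As $\Gamma$ is a null set, $f^*\le h$.

The function $f$ is bounded below by a positive constant near each point other than the origin, so $L(x,y)>0$ for $x\ne y$. From any point we can reach $\pO$ along a segment on which $x_1$ is constant and $|\bar x|$ increases at unit speed. The integral of $f$ on this segment is at most $1+3\vep/2$. Since $f=1$ outside $B_{1/2}(0)$, it follows that $L$ is a bounded metric and that (H2) and (H3) hold.

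The part of $\Gamma$ over $[r_k/2,r_k]$ has length at most $1$. So the points $p_k=(r_k,0)$ satisfy $L(p_k,p_{k+1})\le r_k$, and they form an $L$-Cauchy sequence.

\smallskip
\emph{Step 4. The cost of leaving the tubes.} We claim that
\begin{equation}\label{leave}
L(y,z)\ge\min\{\vep/8,c/16\}\quad\text{for all $y\in\Gamma$ and $z\in\Oba\setminus U$.}
\end{equation}
Let $\sigma:[0,\ell]\to\Oba$ be a unit speed curve from $y$ to $z$ with $\int_\sigma f\,ds<\infty$. Stopping it when it first leaves $U$, we may assume that $\sigma([0,\ell))\subset U$.

At almost every time when $\sigma$ lies on $\Gamma$, its velocity is tangent to $\Gamma$. At such a time, if $\sigma_1\in[r_k/2,r_k]$, then $|\sigma_1'|\le r_k\le2\sigma_1$. At the other times in $[0,\ell)$ we have $1/\sigma_1\le16f(\sigma)/c$. Therefore
\[
|(\log\sigma_1)'|\le2+16f(\sigma)/c\quad\text{almost everywhere in }[0,\ell).
\]
The right side is integrable. So $\sigma_1$ is bounded away from zero, and $\sigma$ misses the origin. Consequently there is a last time $t_0<\ell$ at which $\sigma$ lies on $\Gamma$.

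Choose $k$ with $\sigma_1(t_0)\in[r_k/2,r_k]$. After time $t_0$ we have $f=f_1$ along $\sigma$, and $\sigma$ has to leave $U_k$. If it first leaves through $\{|\bar x|=a_k\}$, then $\int_\sigma f\,ds\ge\vep/8$ by \eqref{wall}. Otherwise $\sigma_1$ changes by at least $r_k/4$ inside $U_k$, and $\int_\sigma f\,ds\ge c/16$ by \eqref{Fk}. This proves \eqref{leave}.

\smallskip
\emph{Step 5. Conclusion.} The origin and $\pO$ lie outside $U$. By \eqref{leave}, $\inf_k\rho(p_k)>0$, and $(p_k)$ does not converge to the origin with respect to $L$. It does not converge to any $z\ne0$ either, because $|p_k|\to0$ and $f$ has a positive lower bound near $z$. So condition (c) of Theorem \ref{thm main} fails, and there is a continuum of Monge solutions $v$ with $g=0$ and $0\le v\le\rho$. They are bounded. They satisfy \eqref{unif-bdry} because $\rho(x)\le1-|x|$ for $|x|\ge1/2$.
\end{proof}

\end{document}
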